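\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\pnest}{\sqsubset}
\newcommand{\gp}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Mapping class groups and convex subsets of Artin groups]{Mapping class groups, factor systems and convex subsets of right-angled Artin groups}
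\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mapping class group of a finite type surface is quasi-isometric to a convex subcomplex of the standard cube complex of a finitely generated right-angled Artin group. This strengthens a theorem of Petyt, and shows that mapping class groups are coarse retracts of right-angled Artin groups. Along the way we characterize such convex subcomplexes: they are exactly the bounded valence CAT(0) cube complexes with a factor system. This is the converse of a result of Behrstock--Hagen--Sisto.
\end{abstract}

\maketitle

\section{Introduction}

On a large scale, mapping class groups look a great deal like right-angled Artin groups. The resemblance has no direct algebraic explanation, since in genus at least three no finite index subgroup of a mapping class group embeds in a right-angled Artin group (Kapovich--Leeb \cite{KL}). It was formalized by Behrstock--Hagen--Sisto \cite{BHS1}, who showed that the Masur--Minsky machinery \cite{MM1,MM2} has a counterpart in every CAT(0) cube complex with a \emph{factor system}. Their basic examples are the convex subcomplexes of $X_\Gamma$, the universal cover of the Salvetti complex of the right-angled Artin group $A_\Gamma$ on a finite graph $\Gamma$.

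Mapping class groups have since been brought steadily closer to cube complexes. They embed quasi-isometrically in finite products of trees (Hume \cite{Hume}; see Bestvina--Bromberg--Fujiwara \cite{BBF2} for an equivariant version with quasi-trees). Their finite subsets have cubical hulls \cite{BHS2}. Petyt \cite{Petyt}, building on \cite{HP}, proved that they are quasi-isometric to finite dimensional CAT(0) cube complexes. These results leave open whether the cube complex can be one of those on which the analogy was founded. Can it have a factor system? Can it even be a convex piece of a right-angled Artin group?

Our main result answers both questions:

\begin{thmi}\label{thm:mcg}
Let $S$ be a connected orientable surface of finite type. There are a finite graph $\Gamma$, a convex subcomplex $X\subset X_\Gamma$, and a quasi-median quasi-isometry $\MCG(S)\to X$. In particular, $\MCG(S)$ is quasi-isometric to a CAT(0) cube complex with a factor system.
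\end{thmi}

Here \emph{quasi-median} means that the Behrstock--Minsky centroid \cite{BM} of three points is sent within a uniform distance of the median of their images. Convexity is the essential point. The complexes of \cite{Petyt} are obtained from median subalgebras of products of trees, and a convex subcomplex of a product of trees is just another product of trees.

The two questions above turn out to be the same question, for a purely cubical reason.

\begin{thmi}\label{thm:factor}
A CAT(0) cube complex of bounded valence has a factor system if and only if it is isomorphic to a convex subcomplex of $X_\Gamma$ for some finite graph $\Gamma$.
\end{thmi}

The ``if'' direction is due to Behrstock--Hagen--Sisto \cite[Section 8]{BHS1}. To our knowledge, the ``only if'' direction and Theorem \ref{thm:mcg} are new. Both constructions depend on a base point, and neither is equivariant.

\subsection{Applications}

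\subsubsection*{Coarse retractions}
A convex subcomplex is the image of a median-preserving retraction. So Theorem \ref{thm:mcg} gives a map back from the Artin group, which a quasi-isometric embedding alone does not.

\begin{cori}\label{cor:retract}
There are a finite graph $\Gamma$ and coarsely Lipschitz, quasi-median maps $\MCG(S)\to A_\Gamma\to\MCG(S)$ whose composition is at bounded distance from the identity.
\end{cori}

\subsubsection*{Coloring hyperplanes}
Chepoi--Hagen \cite{CH}, using a construction of Chepoi \cite{Che}, found a CAT(0) cube complex of bounded valence that embeds isometrically in no finite product of trees. In particular, bounded valence alone is not enough in Theorem \ref{thm:factor}. A factor system excludes their phenomenon:

\begin{cori}\label{cor:trees}
If a CAT(0) cube complex of bounded valence has a factor system, then its hyperplanes can be finitely colored so that crossing hyperplanes have different colors. Its $1$-skeleton therefore embeds isometrically in a finite product of trees.
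\end{cori}

\subsection{Sketch of proofs}

By Haglund--Wise \cite{HW}, a convex embedding in $X_\Gamma$ amounts to a finite labelling of the hyperplanes from which one can tell whether two edges at a vertex span a square. (For rooted complexes, these are the trace labellings studied in \cite{CC}.) Whenever two hyperplanes cross, a product subcomplex witnesses the crossing. With a factor system, each hyperplane needs only a bounded list of witnesses, and we would like to use that list as its label. For this, the infinitely many products must be given finitely many names, without clashes between lists that have to be compared.

We show that, on any ball, a naming with $n$ names can be converted into one with $O(\log n)$ names. The least possible $n$ is therefore bounded independently of the ball. The conversion is the color reduction trick of Cole--Vishkin \cite{CV} and Linial \cite{Lin} from distributed computing.

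For Theorem \ref{thm:mcg} we build walls in the marking graph from points in curve graphs, as \cite{BHS2} does for finite hulls. We use only points near which there are no large projections to smaller subsurfaces; the idea that such ``thick'' places suffice is from \cite{BBF2}. Each point casts a shadow away from the base marking. We color the shadows and absorb overlapping ones into clusters, so that an edge of the marking graph crosses boundedly many walls. This absorption is a form of Buyalo's construction \cite{Buy}. Colorings and clusters are used to stabilize the walls of finite hulls in \cite{DMS}.

The remaining difficulty is that walls may cross even when their subsurfaces overlap. A factor system depends on the exact pattern of crossings, so these extra crossings cannot be treated as bounded error. We prove that, among all products through a given vertex, they are controlled by a bounded set of walls.

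\subsection{Outline}

Section \ref{sec:background} fixes notation and lists the results we quote. Section \ref{sec:labels} is purely cubical, and proves the embedding criterion, Theorem \ref{thm:labels}. Section \ref{sec:walls} constructs the walls; it is independent of Section \ref{sec:labels}, and is used later only through Theorem \ref{thm:walls}. Section \ref{sec:dual} shows that the dual cube complex meets the criterion. Section \ref{sec:main} deduces the results stated above.

\section{Background}\label{sec:background}

\subsection{CAT(0) cube complexes}

Let $X$ be a CAT(0) cube complex, with distances measured in the $1$-skeleton. We write $W(x,y)$ for the set of hyperplanes separating the vertices $x$ and $y$. For a set $M$ of hyperplanes, $M^\perp$ is the set of hyperplanes crossing every member of $M$. No hyperplane crosses itself, so $M\cap M^\perp=\emptyset$. Also $M\subset M^{\perp\perp}$ and $M^{\perp\perp\perp}=M^\perp$.

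We say $M$ is \textbf{based at} $x$ if every hyperplane that separates $x$ from a member of $M$ belongs to $M$. For example, $W(x,y)$ is based at $x$ and at $y$.

Fix a base vertex $o$, and \emph{identify each vertex $x$ with the finite set $W(o,x)$}. Medians are then computed by majority vote, and $x\cap y$ is the median of $o,x,y$. A subset of a vertex is a vertex exactly when it is based at $o$. For each hyperplane $h$ there is a smallest vertex $e_h$ containing it, which consists of $h$ and the hyperplanes separating $h$ from $o$. By considering the four vertices $o,x,y,z$ one sees that
\begin{equation}\label{eq:square}
x,y\subset z\quad\Longrightarrow\quad x\ssm y\subset (y\ssm x)^\perp .
\end{equation}

\begin{lemma}\label{lem:based}
Suppose $M$ is based at $x$. Then:
\begin{enumerate}
\item $M^\perp$ is based at $x$;
\item $M$ is based at $y$ if and only if $W(x,y)\subset M\cup M^\perp$;
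\item $x\ssm M$ is a vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $k$ separates $x$ from $h\in M^\perp$. Then $k\notin M$, as $k$ does not cross $h$. Any $j\in M$ crosses $h$, so it meets the side of $k$ away from $x$. If $j$ did not cross $k$, then $k$ would separate $x$ from $j$ and would lie in $M$. Hence $k\in M^\perp$.

(2) Suppose $M$ is based at $y$, and let $k\in W(x,y)$ fail to cross some $j\in M$. Then $k=j$, or $k$ separates $j$ from one of $x,y$. So $k\in M$. Conversely, assume the inclusion, and let $k$ separate $y$ from $j\in M$. Either $k$ separates $x$ from $j$, or $k\in W(x,y)\ssm M^\perp$. In both cases $k\in M$.

(3) If $k$ separates $o$ from $h\in x\ssm M$, then $k\in x$ and $h$ separates $k$ from $x$. So $k\notin M$. Thus $x\ssm M$ is based at $o$.
\end{proof}

\subsection{Factor systems}

Let $X$ have bounded valence, and let $\mathfrak g_F$ denote the nearest point projection to a convex subcomplex $F$. A hyperplane crosses $\mathfrak g_F(F')$ exactly when it crosses both $F$ and $F'$. A \emph{combinatorial hyperplane} is one of the two sides of the carrier of a hyperplane. Two convex subcomplexes are \emph{parallel} if the same hyperplanes cross them.

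A \textbf{factor system} \cite[Definition 8.1]{BHS1} is a family $\mathfrak F$ of nonempty convex subcomplexes such that:
\begin{itemize}
\item $\mathfrak F$ contains $X$, and every convex subcomplex with more than one vertex that is parallel to a combinatorial hyperplane;
\item the number of members of $\mathfrak F$ through a vertex is uniformly bounded;
\item for some $\xi$ and all $F,F'\in\mathfrak F$, either $\mathfrak g_F(F')\in\mathfrak F$ or $\mathfrak g_F(F')$ has diameter at most $\xi$.
\end{itemize}

We will work instead with the following version of the orthogonal complements of Hagen--Susse \cite{HS}.

\begin{definition}
A \textbf{factor at} $x$ is a set of hyperplanes $L=M^\perp$, where $M$ is based at $x$. We say $X$ has \textbf{boundedly many factors} if there is $\Delta$ such that there are at most $\Delta$ factors at each vertex.
\end{definition}

The empty set is a factor at every vertex. Let $L$ be a factor at $x$. By Lemma \ref{lem:based}, $L=L^{\perp\perp}$ is based at $x$, the set $L^\perp$ is also a factor at $x$, and
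\begin{equation}\label{eq:move}
L\text{ is a factor at }y\quad\Longleftrightarrow\quad W(x,y)\subset L\cup L^\perp .
\end{equation}
Hence
\[
\rho(L)=(x\ssm L)\ssm L^\perp
\]
is a vertex that does not depend on $x$. We call it the \textbf{root} of $L$. Both $L$ and $L^\perp$ are factors at $\rho(L)=\rho(L^\perp)$.

\begin{lemma}\label{lem:fs}
If $X$ has bounded valence and a factor system, then it has boundedly many factors.
\end{lemma}

\begin{proof}
A set based at $x$ is a union of sets $W(x,y)$, so each factor at $x$ is an intersection of sets $W(x,y)^\perp$. It suffices to bound the number of the latter, with $y\neq x$.

Let $x=x_0,\dots,x_m=y$ be a geodesic. Let $N_i$ be the combinatorial hyperplane containing $x_{i-1}$ that is associated to the edge $x_{i-1}x_i$. Put $F_m=N_m$ and $F_i=\mathfrak g_{N_i}(F_{i+1})$. By downward induction, $F_i$ contains $x_{i-1}$, and it lies in $\mathfrak F$ or has diameter at most $\xi$. So there are boundedly many possibilities for $F_1$. The hyperplanes crossing $F_1$ are exactly those in $W(x,y)^\perp$.
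\end{proof}

\subsection{Markings and subsurface projections}\label{subsec:markings}

Let $S$ have genus $g$ and $b$ punctures, with $3g-3+b\ge2$. Let $\MM$ be the graph of complete clean markings of $S$ \cite{MM2}. It is connected, has bounded valence, and is quasi-isometric to $\MCG(S)$ by an orbit map. The \emph{base} of a marking is a pants decomposition. Fix $o\in\MM$.

A \textbf{domain} is an isotopy class of connected essential subsurfaces other than pairs of pants. Annuli and $S$ itself are included. For an annulus $Y$, the multicurve $\partial Y$ is its core. We write $Z\nest Y$ if $Z$ is essentially contained in $Y$, and $Z\pnest Y$ if moreover $Z\ne Y$. We write $Z\perp Y$, and call the domains orthogonal, if they are distinct and can be made disjoint. A boundary annulus of a nonannular $Y$ is orthogonal to $Y$ and is not nested in it.

A multicurve \textbf{cuts} $Z$ if it has nonempty projection to the curve graph $\CC(Z)$. For any $Y,Z$, exactly one of the following holds:
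\[
Z\nest Y,\qquad Z\perp Y,\qquad \partial Y\text{ cuts }Z.
\]
We write $Y\pitchfork Z$ if the boundary of each cuts the other.

For a marking $a$, or a multicurve $a$ cutting $Y$, choose a point $a_Y$ in its projection to $\CC(Y)$. Put $d_Y(a,b)=d(a_Y,b_Y)$, and
\[
|a|_Y=d_Y(o,a),\qquad \gp{a}{b}_Y=\tfrac12\big(|a|_Y+|b|_Y-d_Y(a,b)\big).
\]
We use the same notation for points of $\CC(Y)$, and write $[a,b]_Y$ for any geodesic from $a_Y$ to $b_Y$. The product $\gp{a}{b}_Y$ is $1$-Lipschitz in each variable, and is at most the distance from $o_Y$ to $[a,b]_Y$.

The following standard facts involve a constant depending only on $S$. We \emph{rescale all curve graphs by one factor so that this constant is $1$}.

\begin{enumerate}
\item[(P0)] \emph{Hyperbolicity} \cite{MM1,MM2}. We have $\gp{a}{c}_Y\ge\min\{\gp{a}{b}_Y,\gp{b}{c}_Y\}-1$. The distance from $c_Y$ to $[o,a]_Y$ lies between $|c|_Y-\gp{a}{c}_Y$ and $|c|_Y-\gp{a}{c}_Y+1$.

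\item[(P1)] \emph{Lipschitz projections} \cite{MM2}. Whenever it is defined, $d_Y(a,b)\le1$ if $a,b$ are adjacent markings, or multicurves with intersection number zero, or a marking and a part of its base.

\item[(P2)] \emph{Behrstock's inequality} \cite{Beh}. If $Y\pitchfork Z$ and $x\in\MM$, then $d_Y(x,\partial Z)\le1$ or $d_Z(x,\partial Y)\le1$.

\item[(P3)] \emph{Bounded geodesic image} \cite{MM2}. If $Z\pnest Y$ and $x,y\in\MM$ satisfy $d_Z(x,y)>1$, then $(\partial Z)_Y$ is within $1$ of $[x,y]_Y$.

\item[(P4)] \emph{Uniqueness} \cite{MM2}. The distance between $x,y\in\MM$ is bounded in terms of $\sup_Y d_Y(x,y)$.

\item[(P5)] \emph{Product regions} \cite[Section 3]{BKMM}. Let $x,y\in\MM$. For each multicurve $\beta$ there is a marking $f$ whose base contains $\beta$, with $d_Z(f,x)\le1$ for all $Z$ not cut by $\beta$. For each domain $Y$ there is a marking $f$ whose base contains $\partial Y$, with $d_Z(f,x)\le1$ for all $Z\nest Y$ and $d_Z(f,y)\le1$ for all $Z\perp Y$.

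\item[(P6)] \emph{Hierarchy paths} \cite{MM2}. For $x,y\in\MM$ and $b\in[x,y]_Y$, there is $z\in\MM$ with $d_Y(z,b)\le1$ such that $z_Z$ is within $1$ of $[x,y]_Z$ for all $Z$.

\item[(P7)] \emph{Centroids} \cite{BM}. For $x,y,z\in\MM$ there is a marking $\mu(x,y,z)$ whose projection to each $\CC(Y)$ is within $1$ of each of $[x,y]_Y$, $[y,z]_Y$, $[x,z]_Y$.

\item[(P8)] \emph{Coloring} \cite[Section 5]{BBF1}. The domains can be partitioned into finitely many families, so that distinct members $Y,Z$ of a family satisfy $Y\pitchfork Z$.
\end{enumerate}

Combining (P2) and (P3), for $x,y\in\MM$ we get:
\begin{equation}\label{eq:pass}
\partial Z\text{ cuts }Y\text{ and }d_Z(x,y)>2\quad\Longrightarrow\quad(\partial Z)_Y\text{ is within $1$ of }[x,y]_Y .
\end{equation}

Call a multicurve $\beta$ \textbf{$K$-short at} $x$ if $d_V(x,\beta)\le K$ for all $V$ cut by $\beta$. By (P5), (P1) and (P4), such a multicurve lies in the base of a marking at bounded distance from $x$. So the number of $K$-short multicurves at $x$ is bounded in terms of $K$ and $S$.

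\subsubsection*{Envelopes}
Let $\mathcal A$ be a set of domains. Consider the cores of its annuli together with all essential nonperipheral curves of its other members. Divide these curves into the classes generated by essential intersection. Each class fills a domain, which is an annulus if the class is a single curve. The resulting finite set $A$ of pairwise orthogonal domains is the \textbf{envelope} of $\mathcal A$. Let $\partial A$ be the union of the boundaries of its members. Boundedly many envelopes have a given boundary.

Every member of $\mathcal A$ is nested in a member of $A$. A domain orthogonal to all of $\mathcal A$ is orthogonal to all of $A$. Domains of these two kinds are not cut by $\partial A$. If $V$ is cut by $\partial A$, then $V$ is nested in no member of $\mathcal A$ and fails to be orthogonal to one of them. Therefore
\begin{equation}\label{eq:envelope}
\partial A\text{ cuts }V\quad\Longrightarrow\quad
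\text{for some }Y\in\mathcal A,\ \ \partial Y\text{ cuts }V\text{ and }d_V(\partial Y,\partial A)\le1 .
\end{equation}

\section{Finite labellings}\label{sec:labels}

This section is devoted to the following embedding criterion. Nothing else from it is needed later.

\begin{theorem}\label{thm:labels}
Let $X$ be a CAT(0) cube complex with bounded valence and boundedly many factors. Then $X$ is isomorphic to a convex subcomplex of $X_\Gamma$ for some finite graph $\Gamma$.
\end{theorem}

Throughout, $\Delta$ bounds the number of factors at a vertex.

\subsection{Descending along factors}

A \textbf{step} replaces a vertex $z$ by $z\ssm L$, where $L$ is a factor at $z$. Let $D_k(z)$ be the set of vertices obtained from $z$ in $k$ steps. Since $L=\emptyset$ is allowed, these sets increase with $k$. We have $|D_k(z)|\le\Delta^k$, and $D_2(z)$ contains the roots of all factors at $z$.

\begin{lemma}\label{lem:meet}
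If $x\in D_k(z)$ and $y\subset z$ is a vertex, then $x\cap y\in D_k(y)$.
\end{lemma}

\begin{proof}
By induction it suffices to treat $x=z\ssm L$. The set $M=y\cap L=W(x\cap y,y)$ is based at $y$. So $M^{\perp\perp}$ is a factor at $y$, and $M\subset M^{\perp\perp}\subset L$. It follows that $y\ssm M^{\perp\perp}=y\ssm L=x\cap y$.
\end{proof}

Put $q=\Delta^3$. Color the vertices greedily, in order of their distance from $o$, to obtain a function $c$ with values in $\{1,\dots,q\}$ such that
\[
c(x)\ne c(y)\quad\text{whenever }x\in D_3(y)\text{ and }x\ne y .
\]
Two members of the same set $D_3(z)$ may still have the same color. However, they can be told apart after a common step.

\begin{lemma}\label{lem:separate}
If $x,x'\in D_3(z)$ are distinct, then some $L$ is a factor at both $x$ and $x'$ and satisfies $c(x\ssm L)\ne c(x'\ssm L)$.
\end{lemma}

\begin{proof}
We may assume $x\not\subset x'$. The set $L=(x'\ssm x)^{\perp\perp}$ is a factor at $x\cap x'$. It contains $x'\ssm x$, and $L^\perp$ contains $x\ssm x'$ by \eqref{eq:square}. By \eqref{eq:move}, $L$ is a factor at $x$ and at $x'$.

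Let $y=x\ssm L$. Then $x'\ssm L=x'\cap y$, which lies in $D_3(y)$ by Lemma \ref{lem:meet}. It differs from $y$, since $y$ contains the nonempty set $x\ssm x'$. So the two colors differ.
\end{proof}

\subsection{Color reduction}

For each vertex $u$, number the factors with root $u$ by distinct integers $\iota(L)\in\{1,\dots,\Delta\}$. A coloring $\chi$ of the vertices then gives each factor a \textbf{name}
\[
\nu(L)=\big(\chi(\rho(L)),\iota(L)\big).
\]

\begin{proposition}\label{prop:reduce}
There is a finite coloring $\chi$ of the vertices of $X$ that is injective on $D_3(z)$ for every $z$.
\end{proposition}

\begin{proof}
Let $V$ be the vertex set of a ball about $o$. It is finite and closed under steps. Call a coloring of $V$ \emph{good} if it is injective on $D_3(z)$ for all $z\in V$. Let $\chi$ be a good coloring with the least possible number $n$ of colors. By compactness, it suffices to bound $n$ in terms of $\Delta$.

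There are $n\Delta$ possible names, and distinct factors at a vertex $x\in V$ have distinct names. So $x$ determines a partial function from names to $\{1,\dots,q\}$, defined on at most $\Delta$ names, by
\[
\phi_x(\nu(L))=c(x\ssm L)\qquad(L\text{ a factor at }x).
\]

There are at most $(qn\Delta+1)^\Delta$ partial functions with domain of size at most $\Delta$. A uniformly random total function extends a given one with probability at least $q^{-\Delta}$. Choose
\[
t=\lfloor q^\Delta\Delta\log(qn\Delta+1)\rfloor+1
\]
total functions independently. The expected number of these partial functions that have no extension among them is at most $(qn\Delta+1)^\Delta e^{-tq^{-\Delta}}<1$. So there is a list of $t$ total functions containing an extension of every $\phi_x$.

Recolor each $x\in V$ by a function on this list that extends $\phi_x$. If $x,x'\in D_3(z)$ are distinct, then by Lemma \ref{lem:separate} the functions $\phi_x$ and $\phi_{x'}$ disagree at some name. They have no common extension, so the new coloring is good. Minimality gives
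\[
n\le q^\Delta\Delta\log(qn\Delta+1)+1,
\]
which bounds $n$ in terms of $\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:labels}}

Fix $\chi$ as in Proposition \ref{prop:reduce}. For each vertex $z$, the factors at vertices of $D_1(z)$ have their roots in $D_3(z)$. Hence distinct such factors have distinct names.

For a hyperplane $h$, let $e_h^-=e_h\ssm\{h\}$. Let $\NN(h)$ be the set of factors at $e_h$ that contain $h$. By \eqref{eq:move}, these are also factors at $e_h^-$. If $h$ is dual to an edge at $z$, then $\{h\}^\perp$ is a factor at $z$, and
\begin{equation}\label{eq:gate}
z\ssm\{h\}^\perp=\begin{cases}e_h&\text{if }h\in z,\\ e_h^-&\text{if }h\notin z.\end{cases}
\end{equation}
So for $L\in\NN(h)$, both $L$ and $L^\perp$ are factors at a vertex of $D_1(z)$.

Number the edges at each vertex, using boundedly many numbers. The \textbf{label} of $h$ consists of:
\begin{itemize}
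\item the color $\chi(e_h^-)$, and the number at $e_h^-$ of the edge leading to $e_h$;
\item the set of pairs $\{(\nu(L),\nu(L^\perp)):L\in\NN(h)\}$.
\end{itemize}
Only finitely many labels occur. Say that two labels are \emph{joined} if one contains a pair $(a,b)$ and the other contains $(b,a)$.

\smallskip
\noindent\textbf{Claim.} If $h,k$ are dual to edges at a common vertex $z$, then their labels are joined if and only if they cross.
\smallskip

If the labels are joined, there are $L\in\NN(h)$ and $L'\in\NN(k)$ with $\nu(L')=\nu(L^\perp)$. Both $L'$ and $L^\perp$ are factors at vertices of $D_1(z)$, so $L'=L^\perp$. Thus $h$ crosses $k$.

Conversely, suppose $h$ crosses $k$. Then some vertex contains both $e_h$ and $e_k$. Also $h\in e_h\ssm e_k$ and $k\in e_k\ssm e_h$. The set $L=(e_k\ssm e_h)^\perp$ is a factor at $e_h\cap e_k$. By \eqref{eq:square} it contains $e_h\ssm e_k$, while $L^\perp$ contains $e_k\ssm e_h$. By \eqref{eq:move}, $L\in\NN(h)$ and $L^\perp\in\NN(k)$. This proves the claim.

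\smallskip
Taking $h=k$ shows that no label is joined to itself. So the labels form a finite simplicial graph $\Gamma$. Orient the edges of $X$ away from $o$, and map each edge to the loop of the Salvetti complex of $A_\Gamma$ given by the label of its hyperplane. By the claim, this extends over all cubes.

The map is injective on the link of each vertex $z$. Indeed, suppose two outgoing edges, dual to $h$ and $k$, have the same label. By \eqref{eq:gate} both $e_h^-$ and $e_k^-$ lie in $D_1(z)$, so they are equal, and the edge numbers give $h=k$. The hyperplanes of two incoming edges cross, so their labels are joined and hence distinct. An incoming edge and an outgoing edge always map to different link vertices.

If two link vertices have adjacent images, then their hyperplanes cross by the claim, so the two edges span a square. Since links are flag, the map is a local isometry. A local isometry of nonpositively curved cube complexes lifts to an embedding of universal covers with convex image (see \cite{HW}). \qed

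\section{Stable walls}\label{sec:walls}

We now use the notation of Subsection \ref{subsec:markings}. In this section and the next, ``bounded'' means bounded in terms of $S$ alone.

\begin{definition}
A \textbf{marker} is a pair $p=(Y,f)$, where $Y$ is a domain and $f$ is a marking whose base contains $\partial Y$, such that:
\begin{itemize}
\item $|f|_Y\ge100$;
\item $|f|_Z\le600$ for all $Z\perp Y$, and for all $Z\pnest Y$ with $d_Y(\partial Z,f)\le200$.
\end{itemize}
We write $Y=Y_p$ and $f=f_p$. The \textbf{shadows} of $p$ are the sets
\[
\Sh_t(p)=\{x\in\MM:\gp{x}{f}_Y\ge|f|_Y-t\},\qquad t\ge0,
\]
and we put $B(p)=\Sh_{20}(p)$.
\end{definition}

Each shadow contains $f$. Every $x\in\Sh_t(p)$ satisfies $|x|_Y\ge100-t$.

Given a set $H(p)\subset\MM$, we say that $p$ \textbf{splits} a subset of $\MM$ if that subset meets both $H(p)$ and its complement. It \textbf{separates} two markings if it splits the pair. Here is the main result of the section.

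\begin{theorem}\label{thm:walls}
There are a coloring of the markers with a finite number $n$ of colors, and a set $H(p)\subset\MM$ for each marker $p$, with the following properties.
\begin{enumerate}
\item\label{w:size} $\Sh_2(p)\subset H(p)\subset\Sh_4(p)$.
\item\label{w:split} Suppose $p\ne q$ have the same color and $B(p)\cap B(q)\ne\emptyset$. Then $p$ does not split $B(q)$, or $q$ does not split $B(p)$.
\item\label{w:orth} If $Y_p\perp Y_q$, then $p$ splits both $H(q)$ and its complement.
\item\label{w:nest} If $Y_p,Y_q$ are not orthogonal and $H(p)\cap H(q)\ne\emptyset$, then $H(q)\subset\Sh_{10}(p)$ or $H(p)\subset\Sh_{10}(q)$.
\item\label{w:many} For every $k$ there is $K$ such that, if $d_V(x,y)\ge K$, then $x$ and $y$ are separated by at least $k$ markers $p$ of the following kind: $Y_p\nest V$, and $Y_p$ is cut by every multicurve $\beta$ that cuts $V$ and satisfies $d_V(\beta,y)\le2$.
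\end{enumerate}
\end{theorem}

\subsection{Comparing shadows}

\begin{lemma}\label{lem:shadows}
Let $p=(Y,f)$ and $q=(Z,g)$ be markers, let $0\le t,t'\le22$, and suppose $\Sh_t(p)$ meets $\Sh_{t'}(q)$.
\begin{enumerate}
\item[(a)] If $Y=Z$ and $|g|_Y-t'\ge|f|_Y-t$, then $\Sh_{t'}(q)\subset\Sh_{t+2}(p)$.
\item[(b)] If $Y\pitchfork Z$ and $|\partial Y|_Z\le1$, then $\Sh_{t'}(q)\subset\Sh_{t+2}(p)$ and $|\partial Z|_Y\ge77$. Moreover, every marking $y$ with $|y|_Z>2$ has $|y|_Y\ge76$.
\item[(c)] If $Z\pnest Y$ and $t=t'$, then $\Sh_t(q)\subset\Sh_{t+6}(p)$ or $\Sh_t(p)\subset\Sh_{t+1}(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$ in both shadows.

(a) For $y\in\Sh_{t'}(q)$, (P0) gives $\gp{x}{y}_Y\ge|g|_Y-t'-1\ge|f|_Y-t-1$. A second use of (P0) gives $\gp{y}{f}_Y\ge|f|_Y-t-2$.

(b) If $|y|_Z>2$, then $d_Z(y,\partial Y)>1$, so $d_Y(y,\partial Z)\le1$ by (P2). This applies to all points of $\Sh_{t'}(q)$, including $x$. Since $|x|_Y\ge78$, all the assertions follow.

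(c) Suppose first that $|\partial Z|_Y\ge|f|_Y-t-3$. By \eqref{eq:pass}, each $y\in\Sh_t(q)$ satisfies $\gp{y}{\partial Z}_Y\ge|\partial Z|_Y-1$. So $\gp{x}{y}_Y\ge|f|_Y-t-5$, and $y\in\Sh_{t+6}(p)$.

Otherwise, each $y\in\Sh_t(p)$ satisfies $\gp{x}{y}_Y\ge|f|_Y-t-1>|\partial Z|_Y+2$. Then $[x,y]_Y$ does not come within $1$ of $(\partial Z)_Y$. By (P3), $d_Z(x,y)\le1$, so $y\in\Sh_{t+1}(q)$.
\end{proof}

\subsection{Colors and clusters}

\begin{lemma}\label{lem:colors}
The markers can be finitely colored so that distinct markers $(Y,f)$ and $(Z,g)$ of the same color satisfy either $Y\pitchfork Z$, or $Y=Z$ and $d_Y(f,g)>100$.
\end{lemma}

\begin{proof}
Let $(Y,f)$ and $(Y,g)$ be markers with $d_Y(f,g)\le100$. If $\partial Y$ cuts $V$, then $d_V(f,g)\le2$. If $V\perp Y$, then $d_V(f,g)\le1200$. If $V\pnest Y$ and $d_V(f,g)>1$, then by (P3) the point $(\partial V)_Y$ is within $101$ of both $f_Y$ and $g_Y$, so again $d_V(f,g)\le1200$.

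By (P4), there are boundedly many such $g$ for a given $(Y,f)$. So the markers with domain $Y$ can be colored as required, with a bounded number of colors. Combine this coloring with (P8).
\end{proof}

Fix such a coloring. Let $p=(Y,f)$ and $q=(Z,g)$ be distinct markers of the same color whose $22$-shadows meet. Write $p\prec q$ if either $Y=Z$ and $|f|_Y<|g|_Y$, or $Y\pitchfork Z$ and $|\partial Y|_Z\le1$. No other pairs are related.

\begin{lemma}\label{lem:order}
For $p,q$ as above, exactly one of $p\prec q$ and $q\prec p$ holds. The relation $\prec$ has no cycles. If $p\prec q$ and $0\le t\le22$, then
\begin{equation}\label{eq:absorb}
\Sh_{22}(q)\cap\Sh_t(p)\ne\emptyset\quad\Longrightarrow\quad\Sh_{22}(q)\subset\Sh_{t+2}(p).
\end{equation}
\end{lemma}

\begin{proof}
If $Y=Z$, then $\gp{f}{g}_Y\ge\min\{|f|_Y,|g|_Y\}-23$. Since $d_Y(f,g)>100$, the numbers $|f|_Y$ and $|g|_Y$ differ by more than $54$. The first and last assertions follow, using Lemma \ref{lem:shadows}(a). If $Y\pitchfork Z$, they follow from (P2) and Lemma \ref{lem:shadows}(b).

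A cycle cannot stay in one domain $Y$, as $|f|_Y$ increases along it. Suppose a cycle changes domain, and apply the last part of Lemma \ref{lem:shadows}(b) all the way around. We find a marker $(Y,f)$ such that every marking $y$ with $|y|_Y>2$ has $|y|_Y\ge76$. This contradicts (P1) along a path from $o$ to $f$.
\end{proof}

A \textbf{cluster} is a finite nonempty set $F$ of markers of one color for which the intersection graph of the sets $B(p)$, $p\in F$, is connected. Write $B(F)=\bigcup_{p\in F}B(p)$.

\begin{lemma}\label{lem:cluster}
Every cluster $F$ has a member $p$, its \emph{leader}, such that $p\prec q$ for all other $q\in F$. Moreover, $B(F)\subset\Sh_{22}(p)$.
\end{lemma}

\begin{proof}
We induct on $|F|$. As there are no cycles, we can choose $p\in F$ with no predecessor in $F$. Let $F'$ be a connected component of $F\ssm\{p\}$, with leader $q$. Then $B(F')\subset\Sh_{22}(q)$, and $B(F')$ meets $B(p)$. So $p$ and $q$ are related, and necessarily $p\prec q$. By \eqref{eq:absorb}, $B(F')\subset\Sh_{22}(p)$.

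Thus $B(F)\subset\Sh_{22}(p)$. In particular every other member of $F$ is related to $p$, and so is preceded by it.
\end{proof}

Let $C(p)$ be the union of the sets $B(F)$ over all clusters $F$ with leader $p$. Then
\[
B(p)\subset C(p)\subset\Sh_{22}(p).
\]

\begin{lemma}\label{lem:laminar}
For markers $p,q$ of the same color, $C(p)$ and $C(q)$ are disjoint or nested.
\end{lemma}

\begin{proof}
Suppose $p\ne q$ lead clusters $F,F'$ with $B(F)\cap B(F')\ne\emptyset$. We may assume $p\prec q$. For any cluster $F''$ with leader $q$, the union $F\cup F'\cup F''$ is a cluster. All its members other than $p$ have predecessors in it, so its leader is $p$. Hence $C(q)\subset C(p)$.
\end{proof}

Now define
\[
H(p)=\Sh_2(p)\ \cup\ \bigcup\big\{C(q):p\prec q,\ C(q)\cap\Sh_2(p)\ne\emptyset\big\}.
\]
By \eqref{eq:absorb}, we have $\Sh_2(p)\subset H(p)\subset\Sh_4(p)$.

\subsection{Finding markers}

\begin{lemma}\label{lem:find}
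Let $x,y\in\MM$, and let $b\in[o,x]_Y$ be at distance at least $300$ from $[o,y]_Y$. Then some marker $p$ separates $x$ from $y$ and satisfies one of the following:
\begin{itemize}
\item $Y_p=Y$ and $d_Y(f_p,b)\le2$;
\item $Y_p\pnest Y$ and $d_Y(\partial Y_p,b)\le203$.
\end{itemize}
\end{lemma}

\begin{proof}
We induct on the complexity of $Y$. Suppose some $Z\pnest Y$ has $d_Y(\partial Z,b)\le202$ and $|x|_Z>500$. By (P3), $|y|_Z\le1$. So the inductive hypothesis applies to $Z$ and the point $x_Z$, and gives a separating marker $p$ with $Y_p\nest Z$. By (P1), $d_Y(\partial Y_p,b)\le203$.

Suppose there is no such $Z$. Apply (P6) to $o,x$ and $b$ to get a marking $z$. By (P5), there is a marking $f$ whose base contains $\partial Y$, and which is within $1$ of $z$ in all domains nested in $Y$ and within $1$ of $o$ in all domains orthogonal to $Y$. Then $d_Y(f,b)\le2$ and $|f|_Y\ge298$. If $Z\pnest Y$ and $d_Y(\partial Z,f)\le200$, then $|f|_Z\le|x|_Z+2\le502$. So $p=(Y,f)$ is a marker. By (P0), $x\in\Sh_2(p)$ and $y\notin\Sh_4(p)$.
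\end{proof}

\subsection{Proof of Theorem \ref{thm:walls}}

Property \eqref{w:size} was noted above.

For \eqref{w:split}, we may assume $p\prec q$. We show that $p$ does not split $C(q)$. If $C(q)$ meets $\Sh_2(p)$, it lies in $H(p)$ by definition. Suppose it misses $\Sh_2(p)$ but meets $H(p)$. Then it meets one of the sets $C(q')$ in the definition of $H(p)$. It cannot contain $C(q')$, since $C(q')$ meets $\Sh_2(p)$. By Lemma \ref{lem:laminar}, $C(q)\subset C(q')\subset H(p)$.

For \eqref{w:orth}, use (P5) to find four markings that are within $1$ of $f_p$ or $o$ in $Y_p$ and, independently, within $1$ of $f_q$ or $o$ in $Y_q$. By \eqref{w:size}, they lie in the four required intersections.

Property \eqref{w:nest} follows from Lemma \ref{lem:shadows} with $t=t'=4$, after interchanging $p$ and $q$ if necessary. In the transverse case, (P2) applied to $o$ supplies the hypothesis of (b).

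For \eqref{w:many}, note that
\[
d_V(x,y)=\big(|x|_V-\gp{x}{y}_V\big)+\big(|y|_V-\gp{x}{y}_V\big).
\]
A point $b$ on one of $[o,x]_V$ and $[o,y]_V$ is at distance at least $|b|_V-\gp{x}{y}_V$ from the other. So if $d_V(x,y)$ is large enough, one of these geodesics contains $k$ points that are at least $300$ from the other geodesic, at least $500$ from each other, and at least $250$ from $y_V$.

Apply Lemma \ref{lem:find} to each of these points, interchanging $x$ and $y$ if necessary. The spacing ensures that we obtain $k$ distinct separating markers. Each has $Y_p=V$, or else $Y_p\pnest V$ and $d_V(\partial Y_p,y)\ge47$. In the second case, any $\beta$ as in the statement intersects $\partial Y_p$ by (P1), and so cuts $Y_p$. \qed

\section{The dual cube complex}\label{sec:dual}

Fix the data given by Theorem \ref{thm:walls}. Each marker $p$ defines a wall $\{H(p),\MM\ssm H(p)\}$, with $f_p\in H(p)$ and $o\notin H(p)$. Property \eqref{w:split} has two immediate consequences:
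\begin{enumerate}
\item[(W1)] sets $H(p)$ of the same color are disjoint or nested;
\item[(W2)] given $x,y\in\MM$, at most one marker $p$ of each color separates $x$ from $y$ and satisfies $x,y\in B(p)$.
\end{enumerate}
If $p$ separates two adjacent markings, then both lie in $\Sh_5(p)$. So adjacent markings are separated by at most $n$ markers. In particular, at most $n$ markers define any one wall.

Let $X$ be the CAT(0) cube complex dual to these walls \cite{Sag,CN}, with base vertex given by $o$. Its hyperplanes are the walls. We regard a set of hyperplanes as the set of all markers defining them, and $|\cdot|$ counts markers. This changes cardinalities by a factor of at most $n$.

With this convention, a vertex is a finite set $v$ of markers such that:
\begin{itemize}
\item the sets $H(p)$ with $p\in v$ pairwise intersect;
\item if $p\in v$ and $H(p)\subset H(q)$, then $q\in v$.
\end{itemize}
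We have $e_p=\{q:H(p)\subset H(q)\}$. Two markers are called \textbf{orthogonal} if their domains are. By Theorem \ref{thm:walls}\eqref{w:orth}, orthogonal markers cross. The map
\[
\Phi:\MM\to X,\qquad\Phi(x)=\{p:x\in H(p)\},
\]
is $n$-Lipschitz, and $\Phi(o)=\emptyset$.

\begin{theorem}\label{thm:dual}
The map $\Phi$ is a quasi-median quasi-isometry. The complex $X$ has bounded valence and boundedly many factors.
\end{theorem}

The three assertions are proved in turn in Propositions \ref{prop:qi}, \ref{prop:valence} and \ref{prop:factors}.

\subsection{The quasi-isometry}

\begin{lemma}\label{lem:ep}
The vertex $e_p$ is the intersection of at most $n+1$ vertices $\Phi(x)$ with $x\in H(p)$.
\end{lemma}

\begin{proof}
Each such vertex contains $e_p$. For each color occurring in $\Phi(f_p)\ssm e_p$, use (W1) to choose a marker $q$ of that color in $\Phi(f_p)\ssm e_p$ with $H(q)$ largest. As $q\notin e_p$, there is $x_q\in H(p)\ssm H(q)$. Then $e_p=\Phi(f_p)\cap\bigcap_q\Phi(x_q)$.
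\end{proof}

\begin{proposition}\label{prop:qi}
The map $\Phi$ is a quasi-median quasi-isometry.
\end{proposition}

\begin{proof}
\textbf{Medians.} Let $m=\mu(x,y,z)$. Suppose $p=(Y,f)$ separates $\Phi(m)$ from the median of $\Phi(x),\Phi(y),\Phi(z)$. Then $p$ separates $m$ from two of the three markings, say $x$ and $y$. Choose $c\in[x,y]_Y$ within $1$ of $m_Y$.

If $x,y\in H(p)$, then $\gp{x}{c}_Y\ge\gp{x}{y}_Y\ge|f|_Y-5$. Hence $m\in\Sh_7(p)$.

If $m\in H(p)$, we use the identity $\gp{x}{c}_Y+\gp{y}{c}_Y=|c|_Y+\gp{x}{y}_Y$. With (P0), it shows that one of $\gp{x}{c}_Y$ and $\gp{y}{c}_Y$ is at least $|c|_Y-1$. So one of $\gp{x}{m}_Y$ and $\gp{y}{m}_Y$ is at least $|m|_Y-3\ge|f|_Y-7$. Hence $x$ or $y$ lies in $\Sh_8(p)$.

In both cases $p$ separates $m$ from some $w\in\{x,y,z\}$ with $m,w\in B(p)$. By (W2), there are at most $3n$ such markers.

\smallskip
\textbf{Coarse surjectivity.} Let $I_0=\Phi(\MM)$, and let $I_{k+1}$ be the set of medians of triples in $I_k$. Medians are $1$-Lipschitz in each variable and $\Phi$ is quasi-median, so each $I_k$ lies in a finite neighborhood of $I_0$. It suffices to show that $I_{2n}$ contains every vertex. (Iterated medians are used in this way in \cite{Bow,HP}.)

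Intersections are medians with $\Phi(o)$, so $e_p\in I_n$ by Lemma \ref{lem:ep}. By (W1), any vertex is a union of at most $n$ vertices $e_p$, and the union of any subfamily of these is also a vertex. A union $e_p\cup e_q$ of two of them is the median of $e_p$, $e_q$ and $\Phi(x)$, for any $x\in H(p)\cap H(q)$. A union of $j\ge3$ of them is the median of three unions, each omitting a different member. By induction, a union of $j$ of them lies in $I_{n+j}$.

\smallskip
\textbf{Conclusion.} By Theorem \ref{thm:walls}\eqref{w:many} and (P4), $d(x,y)$ is bounded in terms of $d(\Phi(x),\Phi(y))$. A Lipschitz, coarsely surjective map between connected graphs with this property is a quasi-isometry.
\end{proof}

\subsection{Ancestors}

Write $p\lhd q$ if $H(q)\subset\Sh_{10}(p)$, and call $p$ an \textbf{ancestor} of $q$. By Theorem \ref{thm:walls}\eqref{w:nest}, if two non-orthogonal markers belong to a common vertex, then one is an ancestor of the other. This applies in particular to non-orthogonal markers that cross.

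\begin{lemma}\label{lem:ancestor}
There is $N$ such that $|\Phi(f_p)\ssm e_q|\le N$ whenever $p\lhd q$. In particular:
\begin{enumerate}
\item $p\lhd q$ implies $|e_p\ssm e_q|\le N$;
\item $d(e_p,\Phi(f_p))\le N$ for all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=(Y,f)$ and $x\in\Sh_{10}(p)$. We claim that $f_Z$ is within $600$ of $[o,x]_Z$ for every $Z$.

For $Z=Y$ this is (P0). If $\partial Y$ cuts $Z$, it follows from \eqref{eq:pass} and (P1). If $Z\perp Y$, or if $Z\pnest Y$ and $d_Y(\partial Z,f)\le200$, it holds by the definition of a marker.

Suppose finally that $Z\pnest Y$ and $d_Y(\partial Z,f)>200$. If $(\partial Z)_Y$ were within $1$ of both $[o,f]_Y$ and $[f,x]_Y$, the triangle inequality would give
\[
|f|_Y-\gp{x}{f}_Y\ge d_Y(\partial Z,f)-2>10,
\]
which is false. By (P3), $f_Z$ is therefore within $1$ of $o_Z$ or of $x_Z$. This proves the claim.

By the claim, hyperbolicity and (P4), the centroid $\mu(o,f,x)$ is at bounded distance from $f$. Since $\Phi$ is Lipschitz and quasi-median, $\Phi(f)\cap\Phi(x)$ is at bounded distance from $\Phi(f)$. That is, $|\Phi(f)\ssm\Phi(x)|$ is bounded. Applying Lemma \ref{lem:ep} to $q$ gives the first assertion. The others follow because $e_p\subset\Phi(f_p)$ and $p\lhd p$.
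\end{proof}

\begin{lemma}\label{lem:mostly}
Suppose $u$ and $u\cup e_p$ are vertices, and $p$ is not an ancestor of any marker in $u$. Then all but at most $nN$ markers in $u\ssm e_p$ are orthogonal to $p$.
\end{lemma}

\begin{proof}
An exception $q$ satisfies $q\lhd p$, so $|e_q\ssm e_p|\le N$. Among the exceptions of one color, use (W1) to choose $q$ with $H(q)$ smallest. All exceptions of that color lie in $e_q\ssm e_p$, so there are at most $N$ of them.
\end{proof}

\begin{proposition}\label{prop:valence}
The complex $X$ has bounded valence.
\end{proposition}

\begin{proof}
Fix a vertex $v$, and a marking $x$ with $\Phi(x)$ at bounded distance from $v$. The hyperplanes of the edges leading from $v$ toward the base vertex pairwise cross, so there are at most $n$ of them by (W1). It remains to count the markers $p\notin v$ for which $v\cup e_p$ is a vertex adjacent to $v$. There are two kinds.

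\smallskip
\textbf{Ancestors of a marker in $v$.} Suppose $p\ne p'$ are of this kind and have the same color, with $p\lhd q$ and $p'\lhd q'$ for some $q,q'\in v$. Since $H(q)$ meets $H(q')$, the sets $B(p)$ and $B(p')$ meet. By Theorem \ref{thm:walls}\eqref{w:split}, we may assume that $p$ does not split $B(p')\supset H(q')$. But $H(p)$ meets $H(q')$, because $v\cup e_p$ is a vertex. So $H(q')\subset H(p)$ and $p\in v$, a contradiction. Hence there are at most $n$ markers of this kind.

\smallskip
\textbf{The others.} Let $p=(Y,f)$ be one of them. By Lemmas \ref{lem:mostly} and \ref{lem:ancestor}(2), all but boundedly many markers separating $x$ from $f$ are orthogonal to $p$.

Let $V$ be a domain not orthogonal to $Y$, and consider the markers that Theorem \ref{thm:walls}\eqref{w:many} provides for $x$, $y=f$ and $V$. If $V\nest Y$, their domains are nested in $Y$. If $\partial Y$ cuts $V$, their domains are cut by $\partial Y$. In neither case are they orthogonal to $p$. So $d_V(x,f)$ is bounded.

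In particular $\partial Y$ is uniformly short at $x$, which leaves boundedly many choices of $Y$. Given $Y$, the marking $f$ is uniformly close to $o$ in the domains orthogonal to $Y$, and to $x$ in all other domains. By (P4), there are boundedly many choices of $f$.
\end{proof}

\subsection{Counting factors}

\begin{proposition}\label{prop:factors}
The complex $X$ has boundedly many factors.
\end{proposition}

\begin{proof}
Fix a vertex $v$, and a marking $x$ with $\Phi(x)$ at bounded distance from $v$. For a factor $L$ at $v$, write $u=\rho(L)=v\ssm(L\cup L^\perp)$. Define the \emph{deep part} of $L$ by
\[
L_0=\{p\in L:|e_p\cap L|>N\},
\]
and define $(L^\perp)_0$ in the same way. Let $A(L)$ be the envelope of the domains of the markers in $L_0$. We will recover $L$ from a bounded amount of data.

\medskip
\textbf{Step 1: the deep parts.} Let $p\in L$. Since $L$ is based at $u$ and is disjoint from $u$, the vertex nearest to $u$ on the other side of $p$ lies between $u$ and $u\cup L$. That vertex contains $e_p$. Hence
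\[
e_p\subset u\cup L,\qquad\text{and}\qquad u\cup e_p\text{ is a vertex.}
\]
So each hyperplane in $L\ssm L_0$ passes within distance $N$ of $u$. By Proposition \ref{prop:valence}, $|L\ssm L_0|$ is bounded. The same statements hold for $L^\perp$.

If $q\in u$ then $e_q\subset u$. If $q\in L^\perp$ then $q$ crosses all of $L$, but crosses no member of $e_q$. In both cases $e_q\cap L=\emptyset$. By Lemma \ref{lem:ancestor}(1),
\begin{equation}\label{eq:deep}
\text{no marker in }L_0\text{ is an ancestor of a marker in }u\cup L^\perp .
\end{equation}
The same holds with $L$ and $L^\perp$ interchanged. Markers of $L_0$ cross markers of $(L^\perp)_0$, and neither can be an ancestor of the other. So \emph{every marker in $L_0$ is orthogonal to every marker in $(L^\perp)_0$}.

\medskip
\textbf{Step 2: there are boundedly many envelopes.} Let $A=A(L)$. It suffices to show that $\partial A$ is uniformly short at $x$.

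Suppose $\partial A$ cuts $V$. By \eqref{eq:envelope}, there is $p\in L_0$ such that $\partial Y_p$ cuts $V$ and $d_V(f_p,\partial A)\le2$. The markers separating $v$ from $e_p$ lie in
\[
L\cup L^\perp\cup(u\ssm e_p).
\]
By Step 1, the domains of markers in $L_0\cup(L^\perp)_0$ are not cut by $\partial A$, and only boundedly many other markers lie in $L\cup L^\perp$. By \eqref{eq:deep} and Lemma \ref{lem:mostly}, only boundedly many markers in $u\ssm e_p$ have domains cut by $\partial Y_p$.

Using Lemma \ref{lem:ancestor}(2), we conclude that boundedly many markers separating $x$ from $f_p$ have domains cut by both $\partial A$ and $\partial Y_p$. Theorem \ref{thm:walls}\eqref{w:many} now bounds $d_V(x,f_p)$, and hence $d_V(x,\partial A)$.

\medskip
\textbf{Step 3: there are boundedly many exceptional markers.} Let $\KK(L)$ be the set of markers in $L^\perp$ whose domains fail to be orthogonal to some member of $A(L)$. Fix an envelope $A$. We claim that the union of the sets $\KK(L)$, over all factors $L$ at $v$ with $A(L)=A$, has bounded size.

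Let $q=(Y,g)\in\KK(L)$. Either $Y$ is nested in a member of $A$, or $\partial A$ cuts $Y$.

In the first case, $q$ is orthogonal to all of $(L^\perp)_0$ by Step 1, and so crosses all of it. The hyperplanes separating $v$ from $q$ lie in $L^\perp$ and do not cross $q$. They therefore lie in the bounded set $L^\perp\ssm(L^\perp)_0$. So $q$ passes within a bounded distance of $v$, and by Proposition \ref{prop:valence} there are boundedly many such $q$.

In the second case, use \eqref{eq:envelope} to choose $p\in L_0$ such that $\partial Y_p$ cuts $Y$ and $d_Y(f_p,\partial A)\le2$. The markers $p,q$ cross and are not orthogonal, so $q\lhd p$ by \eqref{eq:deep}. Thus $f_p\in\Sh_{10}(q)$, and
\[
\gp{\partial A}{g}_Y\ge|g|_Y-12 .
\]
This has two consequences.
\begin{enumerate}
\item[(i)] $B(q)$ contains every marking whose base contains $\partial A$.
\item[(ii)] For \emph{every} factor $L'$ with $A(L')=A$, there is $p'\in L'_0$ with $H(p')\subset B(q)$.
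\end{enumerate}
The first follows from (P1). For the second, use \eqref{eq:envelope} to choose $p'\in L'_0$ such that $\beta=\partial Y_{p'}$ cuts $Y$ and $d_Y(\beta,\partial A)\le1$. Then $|\beta|_Y\ge\gp{\beta}{g}_Y\ge|g|_Y-13$. For $y\in H(p')$, \eqref{eq:pass} gives $\gp{y}{\beta}_Y\ge|\beta|_Y-1$. So $y\in\Sh_{15}(q)$, proving (ii).

Now suppose $q\in\KK(L)$ and $q'\in\KK(L')$ are distinct, have the same color, and both fall under the second case, where $A(L)=A(L')=A$. By (i), $B(q)$ meets $B(q')$. The marker $q'$ crosses every $p'\in L'_0$, so by (ii) it splits $B(q)$. Symmetrically, $q$ splits $B(q')$. This contradicts Theorem \ref{thm:walls}\eqref{w:split}. So at most $n$ markers fall under the second case, and the claim is proved.

\medskip
\textbf{Step 4: recovering $L$.} Let $L^*$ be the set of markers that cross all of $\KK(L)$ and whose domains are nested in a member of $A(L)$. By Steps 2 and 3, there are boundedly many possibilities for $L^*$.

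Clearly $L_0\subset L^*$. A marker in $L^*$ crosses $\KK(L)$ and is orthogonal to the rest of $L^\perp$, so it lies in $L^{\perp\perp}=L$. Thus
\[
L_0\subset L^*\subset L .
\]
All of this applies to $L^\perp$ as well.

Fix one of the boundedly many possible pairs $(L^*,(L^\perp)^*)$. By Step 1, the root $u$ differs from the set $v\ssm(L^*\cup(L^\perp)^*)$ in boundedly many markers. So the possible roots form a set of bounded diameter, and by Proposition \ref{prop:valence} there are boundedly many of them. Finally, $L$ is the union of $L^*$ and a set of hyperplanes passing within distance $N$ of $u$. This leaves boundedly many possibilities for $L$.
\end{proof}

This completes the proof of Theorem \ref{thm:dual}.

\section{Proofs of the main theorems}\label{sec:main}

\subsection{Factor systems: proof of Theorem \ref{thm:factor}}

If $X$ has bounded valence and a factor system, then Lemma \ref{lem:fs} and Theorem \ref{thm:labels} embed it convexly in some $X_\Gamma$. Conversely, by \cite[Section 8]{BHS1}, $X_\Gamma$ has a factor system when $\Gamma$ is finite, and factor systems pass to convex subcomplexes. \qed

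\begin{proof}[Proof of Corollary \ref{cor:trees}]
Embed the complex in $X_\Gamma$, and color each hyperplane by the corresponding generator of $A_\Gamma$. Hyperplanes of one color are disjoint, so they are dual to a tree. The map to the $\ell^1$-product of these trees preserves the number of hyperplanes separating any two vertices.
\end{proof}

\subsection{Mapping class groups: proof of Theorem \ref{thm:mcg}}

If $3g-3+b\le1$, then $\MCG(S)$ is finite or virtually free. It is then quasi-isometric to a point or to the Cayley tree of a free group, and quasi-isometries of hyperbolic spaces are quasi-median.

Otherwise, Theorem \ref{thm:dual} gives a quasi-median quasi-isometry from $\MM$, and hence from $\MCG(S)$, to a CAT(0) cube complex $X$ with bounded valence and boundedly many factors. By Theorem \ref{thm:labels}, $X$ is a convex subcomplex of some $X_\Gamma$ with $\Gamma$ finite. By Theorem \ref{thm:factor}, it has a factor system. \qed

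\begin{proof}[Proof of Corollary \ref{cor:retract}]
The vertex set of $X_\Gamma$ is $A_\Gamma$. The first map is the one given by Theorem \ref{thm:mcg}. The second is the projection $\mathfrak g_X$, which is $1$-Lipschitz and preserves medians, followed by a quasi-inverse of the first. A quasi-inverse of a quasi-median quasi-isometry is quasi-median.
\end{proof}

\end{document}
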